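\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Compiling Fermions to Qubits With Sublogarithmic Overhead in a Colored Quantum Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textit{Challenge---}
A program written for fermions or anyons usually has to run on qubits, which do not share its exchange statistics. Dumitrescu \cite{Dumitrescu} proposed organizing such translations by giving each quantum type a color: $r$ for the scientist's program, $g$ for encoded data, and $b$ for hardware. That proposal contains no typing rules and no bound on the cost of lowering a type from one color to the next.

The expensive rule is \textit{exchange}, which reorders variables. For qubits it is a relabeling. For $N$ fermionic modes it produces up to $\binom N2$ signs, and for anyons it is a braid. The best general fermionic compilers on $O(N)$ qubits spend depth $O(\log N)$ and $O(N\log N)$ gates on each program layer \cite{Maskara,West}. There are two reasons to suspect that this is optimal. A single exchange needs depth $\Omega(\log N)$ in the Jordan--Wigner encoding, and $\Omega(N\log N)$ gates were conjectured to be necessary for the closely related circle graph states \cite{DaviesJena}.

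\textit{Opportunity---}
We give typing rules with exact lowerings, and show that the logarithm can be beaten. Write
\[
\lambda=\frac{\log N}{\log\log N}.
\]
Our main result is that every fermionic program of depth $D$ runs on $O(N)$ qubits in depth $O(\log N+D\lambda)$, without measurements. A single exchange takes $O(N\lambda)$ gates at optimal depth and without ancillas. The same gate bound holds for circle graph states, which refutes the conjecture of Ref.~\cite{DaviesJena}. For arbitrary anyon types, including non-Abelian ones, we obtain depth $O(D\log N)$. Finally, the fermionic saving survives error correction down to color $b$.

\textit{Assessment---}
We treat the three colors in turn. Circuits consist of one- and two-qubit gates with arbitrary connectivity. Ancillas start and end in $\ket0$, sums of bits are taken modulo 2, logarithms are binary, and $N$ exceeds a fixed constant. We use three standard facts. A unitary on $O(1)$ qubits is a product of $O(1)$ gates \cite{Barenco}. Every permutation is a product of two involutions, so qubits can be permuted by two layers of swaps. The prefix sums of $n$ bits can be computed in place by $O(n)$ CNOTs in depth $O(\log n)$ \cite{BrentKung}, so their parity can be added to a target at the same cost.

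\textit{(r) Typed Programs---}
Fix a unitary braided fusion category \cite{Kitaev}, taken to be strict, a finite set of its objects as atomic types, and a gate size $k_0\ge3$. Constants may depend on these choices. A \textit{context} is an ordered list $\Gamma=(Y_1,\dots,Y_N)$ of atomic types, whose entries we call sites. Its state space is
\[
\mathcal H(\Gamma)=\bigoplus_{s\ \mathrm{simple}}\Hom(s,Y_1\otimes\cdots\otimes Y_N).
\]
For $\pi\in S_N$, let $\beta_\pi$ be the braid with permutation $\pi$ in which all crossings are positive and any two strands cross at most once. These conditions determine it uniquely \cite{ElrifaiMorton}. The judgment $\Gamma\vdash_r^DP:\Gamma'$ says that $P$ is a program of depth $D$ from $\Gamma$ to $\Gamma'$. It is generated by rules for gate layers, exchanges and sequencing:
\begin{gather*}
\frac{|\Gamma_i|\le k_0\qquad U_i\text{ a unitary endomorphism of }\textstyle\bigotimes\Gamma_i}
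{\Gamma_1\cdots\Gamma_l\vdash_r^1U_1\otimes\cdots\otimes U_l:\Gamma_1\cdots\Gamma_l},\\[6pt]
\Gamma\vdash_r^1\beta_\pi:\pi\Gamma,\qquad
\pi\Gamma\vdash_r^1\beta_\pi^{-1}:\Gamma,\qquad
\frac{\Gamma\vdash_r^DP:\Gamma'\qquad\Gamma'\vdash_r^{D'}P':\Gamma''}{\Gamma\vdash_r^{D+D'}P'\circ P:\Gamma''}.
\end{gather*}
No rule copies or discards a site. Every program is a unitary morphism and acts on states by composition.

Ordinary Hilbert spaces give the qubit type $q_r$, and a general category gives anyon types $a_r$. Super Hilbert spaces give the fermion type $f_r=\mathbb C^{1|1}$. In that case $\mathcal H(f_r^N)$ is Fock space and gates are parity-preserving unitaries. A layer of gates on arbitrary disjoint sets of at most $k_0$ modes is a program of depth three. The Jordan--Wigner (JW) encoding sends $(c_1^\dagger)^{x_1}\cdots(c_N^\dagger)^{x_N}\ket{\mathrm{vac}}$ to $\ket x$, and there
\begin{equation}\label{eq:Q}
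\beta_\pi\ket x=(-1)^{Q_\pi(x)}\ket{\pi x},\qquad
Q_\pi(x)=\sum_{i<j,\ \pi(i)>\pi(j)}x_ix_j .
\end{equation}

Given isometries $E_\Gamma$ from $\mathcal H(\Gamma)$ into logical qubits $q_g$, a \textit{lowering} of $P$ is a circuit $C$ with $C(E_\Gamma\psi\otimes\ket0)=E_{\Gamma'}P\psi\otimes\ket0$ for all $\psi$.

\begin{theorem}[Arbitrary statistics]\label{thm:any}
In the fusion-path encoding, which uses $O(N)$ qubits, every program of depth $D$ on $N$ sites has a lowering of depth $O(D\log N)$ without ancillas.
\end{theorem}

\begin{theorem}[One fermionic exchange]\label{thm:one}
In the JW encoding, every $\beta_\pi$ has a lowering with $O(N\lambda)$ CNOT and CZ gates, depth $O(\log N)$, and no ancillas. The same bounds hold for the product of CZ gates over the edges of any circle graph on $N$ vertices.
\end{theorem}

\begin{theorem}[Fermionic programs]\label{thm:main}
In the JW encoding, every program $f_r^N\vdash_r^DP:f_r^N$ has a lowering of depth $O(\log N+D\lambda)$ with $O(N)$ ancillas.
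\end{theorem}

The depth in Theorem~\ref{thm:one} and the additive term in Theorem~\ref{thm:main} cannot be reduced. Let $\pi$ move the first mode to the end. On input $\ket+\ket{x_2\cdots x_N}$, the last output qubit is $\ket+$ or $\ket-$ according to $x_2+\dots+x_N$. Its backward light cone therefore contains $N-1$ inputs, and the depth is at least $\log(N-1)$.

\textit{(g) Lowering to Logical Qubits---}
The first two theorems rest on a schedule for rearranging trees. A \textit{bracketing} is an ordered rooted tree whose leaves are the sites and whose internal nodes have at least two children. We identify a node with its set of leaves. There are fewer than $2N$ nodes.

A \textit{patch} of width $k\ge2$ is a node $v$, its root, together with a partition of $v$ into nodes $w_1,\dots,w_k$, its cells. Its \textit{inner} nodes are the nodes $u\subseteq v$ that strictly contain a cell. A \textit{move} replaces the tree between $v$ and the cells by another ordered tree on the same cells, and so reorders the cells by some $\sigma\in S_k$. A \textit{round} is a set of moves with disjoint sets of inner nodes.

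The parent of a cell is an inner node, so each node is a cell of at most one move in a round. The widths in a round therefore sum to at most $2N$. A pair of sites is reordered by at most one move in a round, because that move must have their lowest common ancestor as an inner node.

\begin{lemma}\label{lem:sweep}
Let $S$ and $T$ be bracketings of the same sites, with height at most $h$ and at most $m$ children per node. Then $2h-1$ rounds of moves of width at most $m^2$ take $S$ to $T$, and each pair of sites is reordered at most once. All intermediate trees have at most $m$ children per node. Before and after each move, its non-root inner nodes are pairwise disjoint.
\end{lemma}

\begin{proof}
Give each site the base-$m$ digits $\xi_1\cdots\xi_h$ of its path from the root of $S$, padded with zeros. Define $\zeta_1\cdots\zeta_h$ from $T$ in the same way. Any ordering of these $2h$ digit names assigns a key to each site. It defines a bracketing whose nodes are the classes of sites sharing a key prefix, ordered lexicographically.

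For $0\le t\le2h-1$, let ordering $t$ keep the $\xi$'s in order and the $\zeta$'s in order, and put $\zeta_j$ before $\xi_i$ exactly when $h-i+j\le t$. Ordering $0$ gives $S$ and ordering $2h-1$ gives $T$. If $h-i+j=t$, then $\xi_i$ and $\zeta_j$ occupy positions $i+j-1$ and $i+j$ in ordering $t-1$. Consecutive orderings thus differ by disjoint adjacent transpositions.

Transposing positions $\ell+1$ and $\ell+2$ changes the prefix classes only at length $\ell+1$. It performs one move in each class of length $\ell$ that contains several classes of length $\ell+2$. The latter are the cells, and there are at most $m^2$ of them. The non-root inner nodes are classes of length $\ell+1$, so they are disjoint. The inner nodes are exactly the nodes within the root whose keys first disagree at position $\ell+1$ or $\ell+2$. Hence the moves of disjoint transpositions form a round.

For two given sites, let $\xi_i$ and $\zeta_j$ be the first digits of each kind on which they differ. Their order is decided by whichever of these two names comes first, and the two names are transposed exactly once.
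\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Fix orthonormal bases of $\Hom(s,s'\otimes s'')$ and $\Hom(s,Y)$ for simple $s,s',s''$ and atomic $Y$. Given a binary bracketing, label each node $u$ by a simple charge $s_u$ and a basis vector. The vector lies in $\Hom(s_u,s_{u'}\otimes s_{u''})$ if $u$ has children $u',u''$, and in $\Hom(s_u,Y_u)$ if $u$ is a leaf. Composing these vectors gives an orthonormal basis of $\mathcal H(\Gamma)$, and storing the labels takes $O(1)$ qubits per node. The fusion-path encoding is the case of the left comb $((Y_1Y_2)Y_3)\cdots$.

To a move of bounded width between binary trees, assign the positive braid that carries its cells past each other, as parallel bundles, according to $\beta_\sigma$. In a basis state, the labels inside the patch describe a morphism $\phi\in\Hom(s_v,s_{w_1}\otimes\cdots\otimes s_{w_k})$. By naturality of the braiding, the braid replaces $\phi$ by $\beta_\sigma\circ\phi$ and changes nothing else. Expand the result in the basis of the new tree. For each value of $s_v,s_{w_1},\dots,s_{w_k}$, this is an isometry between the valid old and new labelings of the $k-1$ inner nodes. Extend it to a unitary on their registers.

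The move is now a gate on $O(1)$ qubits that uses the root and cell charges only as controls. Moves in a round share only such controls, and each control belongs to at most two moves. A round therefore has depth $O(1)$.

Consider a comb on subtrees $t_1,t_2,\dots$. One round replaces $((p\,t_{2i-1})t_{2i})$ by $(p\,(t_{2i-1}t_{2i}))$ for all $i\ge2$, where $p$ is the preceding part of the comb. This halves the number of subtrees, rounding up, and reorders nothing. So $\lceil\log N\rceil$ rounds turn the comb into a tree of height at most $\lceil\log N\rceil$.

To lower $\beta_\pi$, balance the comb in this way, apply Lemma~\ref{lem:sweep} with $m=2$, and return to a comb in the new order. Then swap the registers into place. The total braid is positive and crosses each pair at most once, so it equals $\beta_\pi$. The inverse circuit lowers $\beta_\pi^{-1}$.

A gate on consecutive sites changes only the labels of those leaves and their parents in the comb. It is controlled by the two comb charges that bound them, which it preserves. A gate layer thus has depth $O(1)$. Induction on the typing derivation completes the proof.
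\end{proof}

For fermions we use wider moves, and let moves with equal $\sigma$ share their work.

\begin{lemma}\label{lem:clean}
The phase $(-1)^{Q_\pi}$ has a circuit of $O(N\lambda)$ CNOT and CZ gates with depth $O(\log N)$ and $O(N)$ ancillas.
\end{lemma}

\begin{proof}
Take $m\ge2$ and $h=\lceil\log_mN\rceil$. Apply Lemma~\ref{lem:sweep} to trees whose leaves are in the initial and final orders. Put $p_u=\sum_{i\in u}x_i$. Each inversion of $\pi$ is created by exactly one move and no other pair is reordered, so
\[
Q_\pi(x)=\sum_{\text{moves}}Q_\sigma(p_{w_1},\dots,p_{w_k}).
\]
Keep $p_u$ in an ancilla for each internal node of the current tree. Computing these parities at the start and erasing them at the end takes $O(N)$ gates and depth $O(h\log m)$. In a round, the old and the new non-root inner nodes are each a disjoint family of unions of cells. Erasing the old parities and computing the new ones takes $O(N)$ gates and depth $O(\log m)$. It remains to apply the phases $Q_\sigma$, which within a round act on disjoint registers.

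For $m=2$, each of these phases is at most six CZ gates. This proves a preliminary bound: for every $\sigma\in S_k$, the phase $Q_\sigma$ costs $O(k\log k)$ gates, depth $O(\log k)$ and $O(k)$ ancillas.

Now take $m=\lfloor(\log N)^{1/4}\rfloor$, so that $h=O(\lambda)$. Consider a group of at most $k$ registers $y_1,y_2,\dots\in\mathbb F_2^k$ that need the same $\sigma\in S_k$. A pair of distinct positions $\alpha,\alpha'$ is inverted exactly when $[\alpha<\alpha']+[\sigma(\alpha)<\sigma(\alpha')]=1$, where brackets denote indicator bits. Expanding the quadratic form gives
\begin{equation}\label{eq:share}
\sum_jQ_\sigma(y_j)=Q_\sigma\Big(\sum_jy_j\Big)
+\sum_{i<j}\sum_{\alpha<\alpha'}y_{i\alpha}y_{j\alpha'}
+\sum_{i<j}\sum_{\sigma(\alpha)<\sigma(\alpha')}y_{i\alpha}y_{j\alpha'} .
\end{equation}
For the first term, compute $\sum_jy_j$, use the preliminary bound once, and uncompute. For the second, copy the array $(y_{j\alpha})$ and take prefix sums of the copy along rows and then along columns. Apply a CZ between each $y_{j\alpha}$ with $j,\alpha>1$ and entry $(j-1,\alpha-1)$ of the copy, and uncompute. The third term is the second with the columns ordered by $\sigma$. The group costs $O(k^2)$ gates and ancillas, in depth $O(\log m)$.

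For each $\sigma\in S_k$, divide its moves into groups of exactly $k$ and at most one smaller group. A full group contains $k^2$ qubits, so all full groups together cost $O(N)$. The number of smaller groups is at most $\sum_{k\le m^2}k!=N^{o(1)}$, and each costs $O(m^4)$. A round thus takes $O(N)$ gates and depth $O(\log m)$. Summing over $2h-1$ rounds gives the claim.
\end{proof}

For a graph $G$, write $Q_G(x)=\sum_{ij\in E(G)}x_ix_j$.

\begin{lemma}\label{lem:dirty}
Consider a class of graphs closed under induced subgraphs. Suppose that for each member on $n$ vertices, $(-1)^{Q_G}$ has a CNOT and CZ circuit on at most $\kappa n$ qubits, with depth at most $\Delta(n)$ and at most $M(n)$ gates. Here $\kappa$ is constant, and $\Delta(n)\ge1$ and $M(n)\ge n$ are nondecreasing. Then there is such a circuit without ancillas, with depth $O(\Delta(n))$ and $O(M(n))$ gates.
\end{lemma}

\begin{proof}
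We first replace the ancillas by qubits in an arbitrary state. Append to the given circuit its CNOTs in reverse order. The result is diagonal on all inputs $z$, with phase $(-1)^{\theta(z)}$. Here $\theta(z)=\sum_jl_j(z)l_j'(z)$, where $l_j,l_j'$ are the linear forms on the two wires of the $j$th CZ. For $\hat x=(x,0)$ we have $\theta(\hat x)=Q_G(x)$.

The bilinear form $B(z,z')=\sum_j\big(l_j(z)l_j'(z')+l_j(z')l_j'(z)\big)$ has a phase circuit of the same order of cost. To obtain it, run the CNOTs on two registers and replace each CZ by two CZs between the registers. For all $z,z'$,
\[
\theta(\hat x)=\theta(z+\hat x)+\theta(z)+B(z,z'+\hat x)+B(z,z').
\]
Adding $\hat x$ to a register is one layer of CNOTs. Applying these four phases therefore gives $(-1)^{Q_G(x)}$ and acts as the identity on at most $2\kappa n$ borrowed qubits.

Fix an even $J\ge8\kappa+4$. For $n<J$, apply the CZs directly. Otherwise, split the vertices into $J$ parts of size at most $2n/J$. An edge between two parts lies in the union of exactly one pair of parts. An edge within a part lies in $J-1$ such unions, an odd number. Hence $Q_G$ is the sum of the forms of the $\binom J2$ induced subgraphs. Each has $n'\le4n/J$ vertices, and $n'+2\kappa n'\le n$. Apply them one at a time, borrowing the other data qubits.
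\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The inversion graphs of permutations are closed under induced subgraphs. Lemmas~\ref{lem:clean} and \ref{lem:dirty} give the phase in Eq.~\eqref{eq:Q}, and two layers of swaps give the permutation.

A circle graph is the crossing graph of chords $1,\dots,N$ of a circle. Cut the circle and list the $2N$ endpoints. Let $\pi$ sort them by chord number, keeping the two ends of each chord in order. For chords $u<v$, the patterns $uuvv$, $uvuv$, $uvvu$, $vuuv$, $vuvu$, $vvuu$ contain $0,1,2,2,3,4$ inversions. The count is odd exactly when the chords cross. So $Q_G(x)=Q_\pi(\tilde x)$, where $\tilde x$ places $x_u$ at both ends of chord $u$. Copy $x$, apply Lemma~\ref{lem:clean}, and erase the copy. Circle graphs are closed under induced subgraphs, so Lemma~\ref{lem:dirty} removes the ancillas.
\end{proof}

The CZ-distance of a graph is the least number of CZ gates in an ancilla-free circuit of H, S and CZ gates that prepares its graph state. Davies and Jena conjectured that it is $\Omega(N\log N)$ for some circle graphs \cite{DaviesJena}. A CNOT is a CZ conjugated by a Hadamard gate, so applying Theorem~\ref{thm:one} to $\ket+^{\otimes N}$ disproves this.

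Theorem~\ref{thm:main} must avoid paying the light-cone bound at every exchange. We therefore leave the JW encoding while the program runs. Small permutations are built into a fixed library of auxiliary modes. A block of data enters and leaves a library entry through links that share one undetermined sign, and the sign cancels on the round trip.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: simulating linked modes.}
Take an ordered set $V$ of modes and an ordered set $\mathcal E$ of links, each joining two distinct modes. Parallel links are allowed. For the analysis, use the space $\mathcal K=\mathrm{Fock}(V)\otimes(\mathbb C^2)^{\otimes\mathcal E}$. Put $\gamma_v=c_v+c_v^\dagger$, $n_v=c_v^\dagger c_v$, and $A_e=i\gamma_u\gamma_vX_e$ for $e=(u,v)$.

Let $\mathcal A$ be the algebra generated by all $A_e$, $Z_e$ and $(-1)^{n_v}$. It commutes with each operator $(-1)^{n_v}\prod_{e\ni v}Z_e$. The joint $+1$ eigenspace of these operators is spanned by the states $\ket{\partial z}\ket z$, where $(\partial z)_v=\sum_{e\ni v}z_e$. With links multiplied in increasing order from left to right, define
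\[
W\ket z=\prod_eA_e^{z_e}\,\ket{\mathrm{vac}}\ket0=\varphi(z)\ket{\partial z}\ket z ,
\]
where $\varphi(z)$ is a phase. Then $W$ is an isometry onto that eigenspace. So $O\mapsto\hat O=W^\dagger OW$ is a $*$-homomorphism on $\mathcal A$, and $W^\dagger O=\hat OW^\dagger$. The operators $A_e$ and $A_{e'}$ anticommute exactly when the links share one endpoint but not both, written $e'\sim e$. Hence
\begin{equation}\label{eq:hat}
\hat Z_e=Z_e,\qquad
\widehat{(-1)^{n_v}}=\prod_{e\ni v}Z_e,\qquad
\hat A_e=X_e\prod_{e'<e,\ e'\sim e}Z_{e'} .
\end{equation}
We follow a state $\Psi\in\mathcal K$, while the computer holds $W^\dagger\Psi$ up to a fixed normalization. We use two kinds of unitaries in $\mathcal A$.

(i) A parity-preserving gate on modes joined by a path is a polynomial in their parities and the operators $i\gamma_u\gamma_v$ along the path. Replace the latter by $A_e$. For fixed values of the $X_e$, the result is the original gate conjugated by sign changes $c_v\mapsto\pm c_v$. It is therefore unitary, and it equals the original gate when all $X_e=1$. In particular, a fermionic swap along $e$ exchanges $c_u$ with $X_ec_v$ and fixes the vacuum.

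(ii) Suppose $e$ and a path $p$ of three other links form a cycle, and put $X_p=\prod_{e'\in p}X_{e'}$. Then $X_eX_p$ is a scalar multiple of the product of the $A$'s around the cycle. So
\[
H_{e,p}=(Z_e+X_eX_p)/\sqrt2
\]
is a unitary in $\mathcal A$. On the subspace $X_p=\pm1$, it exchanges the states $\ket0$ and $\ket\pm$ of link $e$.

A \textit{slot} is a constant number of layers of these operations, where the operations in a layer commute. A link is \textit{dormant} in a slot if it starts in $\ket0$ and no operation acts on it. Otherwise it is \textit{live}. The qubit of a dormant link is also $\ket0$ in $W^\dagger\Psi$, and it enters the hatted operations only through $Z$. It needs no storage, and freed qubits can be reused.

Suppose each mode meets $O(1)$ live links and $O(1)$ operations in a slot. By Eq.~\eqref{eq:hat}, each hatted operation then acts on $O(1)$ qubits and overlaps $O(1)$ others. Greedy coloring of each layer runs the slot in depth $O(1)$ on $O(|V|)$ qubits.

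\textit{Step 2: factoring the exchanges.}
Pad the data with empty modes to $n=2^d<2N$ modes. Let $m=2^\eta$ be the largest power of two not exceeding $\sqrt{\log N}$. Divide the data into $K=n/m$ blocks of $m$ consecutive modes.

By the Bene\v s theorem \cite{Benes}, every permutation of $\{0,1\}^d$ is a product of permutations that each change only one address bit, in the order $1,2,\dots,d,\dots,2,1$. Collect the bits into consecutive groups of $\eta$, the last possibly shorter. Let $R$ rotate addresses by $\eta$ places, bringing the second group to the lowest positions. After conjugation by $R^{j-1}$, the factors of the $j$th group preserve every block. Each exchange is thus a product of $O(d/\eta)=O(\lambda)$ block-preserving permutations separated by $R^{\pm1}$. Both $R$ and $R^{-1}$ consist of swaps along two fixed matchings.

Let $L=\lceil2K/m!\rceil$. A \textit{pass} is a block-preserving permutation in which no $\sigma\in S_m$ is used by more than $L$ blocks. Every block-preserving permutation $(\sigma_1,\dots,\sigma_K)$ is a product of two passes. To see this, choose factorizations $\sigma_j=\tau_j\rho_j$ one at a time. At most $(K-1)/L<m!/2$ values have already been used $L$ times as a $\rho$, and likewise as a $\tau$. Some choice of $\rho_j$ therefore avoids both lists.

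The program is now a sequence of $O(D\lambda)$ \textit{stages}. Each is a gate layer, a layer of swaps along a fixed matching, or a pass.

\textit{Step 3: the library.}
Give each block a complete binary tree whose leaves are its modes. For every $\sigma\in S_m$, create $L$ \textit{gadgets}. A gadget has $m$ port modes and two complete binary trees that share only their root and their leaves, which are the ports. Port $i$ is leaf $i$ of the first tree and leaf $\sigma(i)$ of the second. All ports and internal tree nodes are new empty modes.

Add one more mode to hold the parity of the data, and order $V$ with the data first. There are $m!\,L\le2K+m!=O(K)$ gadgets, so $|V|=O(N)$. The \textit{backbone} consists of the tree links, the two matchings, and a path through $V$ in order. It has bounded degree. Its links stay in $\ket+$ in $\Psi$, so operations of kind (i) perform gate layers and matching swaps correctly.

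\textit{Step 4: one pass.}
Assign to each block its own gadget for the required $\sigma$. Join each node of the block's tree to the corresponding node of each gadget tree by a link, called a \textit{rung}. Use a single rung between the roots. Every pass has its own rungs. The level of a rung is the depth of its endpoints, from $0$ at the roots to $\eta$ at the leaves.

For one block, let $\Phi_\ell$ be the state in which the rungs of level $\ell$ hold
\[
\big(\ket{+\cdots+}+\ket{-\cdots-}\big)/\sqrt2
\]
and all its other rungs hold $\ket0$. Level $0$ has only one rung, so $\Phi_0$ is the all-zero state.

Each rung forms a cycle with its parent rung and two backbone links. To turn $\Phi_\ell$ into $\Phi_{\ell+1}$, apply $H_{e,p}$ to each rung of level $\ell+1$, with $p$ through its parent. This copies the common sign. Then apply $H_{e,p}$ to each rung of level $\ell$, with $p$ through one of its children. This resets it to $\ket0$. Each of the two layers consists of commuting operations.

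In state $\Phi_\eta$, swap along the leaf rungs of the first tree, and then along those of the second. In the branch with common sign $\epsilon=\pm1$, the modes of the block transform as
\[
c_i\ \longmapsto\ \epsilon\,c_{\mathrm{port}\,i}\ \longmapsto\ \epsilon^2c_{\sigma(i)}=c_{\sigma(i)} .
\]
The vacuum is fixed and the ports end empty. Both branches thus undergo the same fermionic permutation $\sigma$, and the rungs remain in $\Phi_\eta$, unentangled from the modes. Reversing the transitions returns them to $\Phi_0$.

\textit{Step 5: overlapping the passes.}
The transitions do not involve the fermions or the rungs of other passes, so they commute with the work of other stages. Perform stage $t$ in slot $t$. If it is a pass, perform $\Phi_\ell\to\Phi_{\ell+1}$ in slot $t-\eta+\ell$ and undo it in slot $t+\eta-\ell$, for $0\le\ell<\eta$.

The rungs of level $\ell$ of this pass can be live only in slots $t\pm(\eta-\ell)$ and $t\pm(\eta-\ell+1)$. In any slot, at most four passes therefore have live rungs of a given level. A mode lies on at most one level, and a pass attaches at most two rungs to it. So each mode meets $O(1)$ live links and $O(1)$ operations per slot. By Step 1, the schedule has depth $O(D\lambda+\eta)$ on $O(N)$ qubits. It takes $\psi\otimes\ket+_{\mathrm{backbone}}\ket0_{\mathrm{rungs}}$ to $P\psi\otimes\ket+_{\mathrm{backbone}}\ket0_{\mathrm{rungs}}$.

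\textit{Step 6: entering and leaving the encoding.}
Starting from the JW input, append the empty modes and add the parity of the data to the parity mode. This commutes with $P$, which conserves parity. It gives a state $\sum_x\psi_x\ket x$ supported on strings of even weight. We must prepare
\[
W^\dagger\Psi\ \propto\ \sum_x\psi_x\sum_{z:\ \partial z=x}\overline{\varphi(z)}\,\ket z ,
\]
where $z$ is supported on the backbone.

Put the backbone links outside the path in $\ket+$, and call their values $z'$. Add $\partial z'$ to $x$ and take prefix sums in place. The last sum is zero. The others are the unique values on the path links for which $\partial z=x$.

To find $\varphi$, list the two ends of each backbone link in link order, and let $\rho$ sort the ends stably by mode. Sorting the Majorana operators in the definition of $W$ gives $\varphi(z)=i^{|z|}(-1)^{Q_\rho(\tilde z)}$. Here $|z|$ is the Hamming weight and $\tilde z$ places $z_e$ at both ends of $e$. A layer of $S^\dagger$ gates and Lemma~\ref{lem:clean} apply $\overline\varphi$. The whole preparation has depth $O(\log N)$ on $O(N)$ qubits. Its inverse, applied at the end, returns the JW image of $P\psi$ and resets all ancillas.
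\end{proof}

\textit{(b) Lowering to Noisy Devices---}
For the last change of color we use a theorem of Han and Liu \cite{HanLiu}. It assumes arbitrary connectivity, noiseless classical control, and locally stochastic noise below a constant threshold. A Clifford+CCZ circuit of width $w$ and depth $\Delta$ can then be simulated, with error $\varepsilon$ in its output distribution, in depth $O(\Delta\nu)$ on $O(w+F(\nu))$ physical qubits. Here $\nu=\Theta(\log(w\Delta/\varepsilon))$ and $\log F(\nu)=O(\log\nu\log\log\nu)$.

\begin{corollary}
Let $f_r^N\vdash_r^DP:f_r^N$ use the gates $(-1)^{n_in_{i+1}}$, $(-1)^{n_in_{i+1}n_{i+2}}$ and $e^{\pi\chi\chi'/4}$, where $\chi,\chi'$ are distinct Majorana operators of equal or adjacent modes. Start from an occupation-number state and measure all occupations at the end. If $D/\varepsilon\le N^{O(1)}$, then under the assumptions above the outcome can be sampled with error $\varepsilon$ on $O(N)$ qubits of type $q_b$, in depth
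\[
O\Big(\log^2N+\frac{D\log^2N}{\log\log N}\Big).
\]
\end{corollary}

\begin{proof}
By Eq.~\eqref{eq:hat}, each $e^{\pi\chi\chi'/4}$ lowers to a Clifford rotation about a Pauli operator of bounded weight. A fermionic swap is a product of such gates, up to a global phase. Each $\hat H_{e,p}$ is a normalized sum of two anticommuting Pauli operators, so it is Clifford, as is Step 6. Each $n_v$ is the parity of $O(1)$ qubits, so the diagonal gates lower to $O(1)$ Z, CZ and CCZ gates. Theorem~\ref{thm:main} thus gives a Clifford+CCZ circuit with $w=O(N)$ and $\Delta=O(\log N+D\lambda)$. Finally, $\nu=O(\log N)$ and $F(\nu)=N^{o(1)}$.
\end{proof}

\textit{Timeliness and maturity---}
Compilers have begun to record error-correction parameters in their types \cite{Miniskar}, and the cost of fermionic exchange has fallen quickly. Maskara \textit{et al.} \cite{Maskara} obtained $O(N\log N)$ gates and depth $O(\log N)$, using $O(N)$ ancillas, measurement and feedforward. Without those resources, Constantinides \textit{et al.} \cite{Constantinides} obtained depth $O(\log^2N)$, and Aigner \textit{et al.} \cite{Aigner} obtained $O(\log^{1+1/k}N)$ for each fixed $k$. West, Cerezo and Larocca \cite{West} then reached depth $O(\log N)$ without ancillas.

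The depth in Theorem~\ref{thm:one} is therefore known, and its gate count is the new part. Each of those compilers gives at best depth $O(D\log N)$ for a general program. Theorem~\ref{thm:main} improves this by a factor of order $\min(D,\log\log N)$, using $O(N)$ ancillas. For circle graph states the previous bound was $O(N\log N)$ \cite{Kumabe,DaviesJena}. Simulation of anyons by changes of fusion basis goes back to Freedman, Kitaev and Wang \cite{FKW}, and parallel basis changes appear in Ref.~\cite{Zhu}. Applying the crossings of $\beta_\pi$ layer by layer gives depth $O(N)$, and we know of no earlier logarithmic bound for general anyon types.

Several ingredients are borrowed. Rafi and Tao \cite{RafiTao} sort labeled trees in $O(\log N)$ rounds of simultaneous moves. Lemma~\ref{lem:sweep} is a variant that also controls the braid and allows wide nodes. Moves of bounded width cannot by themselves beat $N\log N$ \cite{STT}, which is why the sharing in Eq.~\eqref{eq:share} and the library are needed. Both adapt the classical idea of tabulating small subproblems \cite{FourRussians}. The low cost of the cross terms in Eq.~\eqref{eq:share} is related to the bipartite lemma of Ref.~\cite{DaviesJena} and the two-dimensional reflection of Ref.~\cite{Maskara}. Borrowing qubits in arbitrary states follows Ref.~\cite{Barenco}, and balancing load over two passes follows Ref.~\cite{Valiant}. Equation~\eqref{eq:hat} is the superfast encoding of Bravyi and Kitaev \cite{BravyiKitaev}, used here on a graph that changes over time.

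The gains are asymptotic, and we have not optimized the constants. The language covers neither untruncated bosonic modes nor mid-program measurement. We prove no growing lower bound on the cost per layer of a long program. It remains open whether $f_r$ can be lowered to $q_g$ with constant overhead in both space and depth per layer.

\begin{thebibliography}{99}
\bibitem{Dumitrescu} E. Dumitrescu, Integrating across application, model, algorithm, compilation, and error correction chasms with quantum type theory, arXiv preprint (May 2023).
\bibitem{Maskara} N. Maskara, M. Kalinowski, D. Gonz\'alez-Cuadra, and M. D. Lukin, Fast simulation of fermions with reconfigurable qubits, arXiv:2509.08898.
\bibitem{West} M. West, M. Cerezo, and M. Larocca, Strong matchgate designs in nearly optimal depth, arXiv:2609.26677, Theorem 1.
\bibitem{DaviesJena} J. Davies and A. Jena, Preparing graph states forbidding a vertex-minor, arXiv:2504.00291.
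\bibitem{Barenco} A. Barenco \textit{et al.}, Elementary gates for quantum computation, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{BrentKung} R. P. Brent and H. T. Kung, A regular layout for parallel adders, IEEE Trans. Comput. \textbf{C-31}, 260 (1982).
\bibitem{Kitaev} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Phys. \textbf{321}, 2 (2006), Appendix E.
\bibitem{ElrifaiMorton} E. A. Elrifai and H. R. Morton, Algorithms for positive braids, Quart. J. Math. Oxford \textbf{45}, 479 (1994).
\bibitem{Benes} V. E. Bene\v s, \textit{Mathematical Theory of Connecting Networks and Telephone Traffic} (Academic Press, 1965).
\bibitem{HanLiu} Z. Han and Z.-W. Liu, Purely-logarithmic-time- and constant-space-overhead fault-tolerant quantum computation, arXiv:2609.28461.
\bibitem{Miniskar} N. R. Miniskar \textit{et al.}, A compiler for fault tolerant quantum computing, arXiv:2611.13301.
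\bibitem{Constantinides} N. Constantinides \textit{et al.}, Low-depth fermion routing without ancillas, arXiv:2510.05099.
\bibitem{Aigner} G. Aigner, B. Klaver, M. Lanthaler, and W. Lechner, Fermion lattices can be simulated by same-size qubit lattices with $\mathcal O(1)$ interaction overhead, arXiv:2605.12600.
\bibitem{Kumabe} S. Kumabe, R. Mori, and Y. Yoshimura, Complexity of graph-state preparation by Clifford circuits, arXiv:2402.05874.
\bibitem{FKW} M. H. Freedman, A. Kitaev, and Z. Wang, Simulation of topological field theories by quantum computers, Commun. Math. Phys. \textbf{227}, 587 (2002).
\bibitem{Zhu} G. Zhu, A. Lavasani, and M. Barkeshli, Universal logical gates on topologically encoded qubits via constant-depth unitary circuits, arXiv:1806.02358.
\bibitem{RafiTao} K. Rafi and J. Tao, Diameter of the thick part of moduli space and simultaneous Whitehead moves, arXiv:1108.4150.
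\bibitem{STT} D. D. Sleator, R. E. Tarjan, and W. P. Thurston, Short encodings of evolving structures, SIAM J. Discrete Math. \textbf{5}, 428 (1992).
\bibitem{FourRussians} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod, and I. A. Faradzev, On economical construction of the transitive closure of a directed graph, Soviet Math. Dokl. \textbf{11}, 1209 (1970).
\bibitem{Valiant} L. G. Valiant, A scheme for fast parallel communication, SIAM J. Comput. \textbf{11}, 350 (1982).
\bibitem{BravyiKitaev} S. B. Bravyi and A. Yu. Kitaev, Fermionic quantum computation, Ann. Phys. \textbf{298}, 210 (2002).
\end{thebibliography}

\end{document}
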